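\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
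\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\SH}{\widetilde{\mathcal{SH}}}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}

\title{Shifted Yangians via one extra framing vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
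\subjclass[2020]{Primary 17B37. Secondary 16G20, 14N35}
\keywords{Shifted Yangians, Hecke correspondences, stable envelopes, quivers with potentials}

\begin{document}

\begin{abstract}
Cao, Okounkov, Zhou and Zhou attach two shifted Yangians to a symmetric quiver with potential, one built from the cohomological Hall algebra and one from critical stable envelopes. They show that the first acts on the critical cohomology of framed quiver varieties, and that for antidominant shifts this action factors through the second.

We give a simpler proof in the same generality. After one framing vector is added, torus localization on the Hecke correspondence gives both the commutator of the raising and lowering operators and the Gauss decomposition of the first block of the $R$-matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parskip}{1ex}

\section{Introduction}

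\subsection{Overview}

There are two ways to make a Yangian act on the cohomology of quiver varieties. In the approach of Nakajima \cite{Nak}, the generators are \textit{Hecke correspondences}, which add or remove a one-dimensional subrepresentation. In the approach of Maulik and Okounkov \cite{MO}, based on the formalism of \cite{FRT}, they are matrix elements of an $R$-matrix made from \textit{stable envelopes}. Cao, Okounkov, Zhou and Zhou \cite{COZZ2} carry out both constructions in the critical cohomology of a symmetric quiver with potential, and compare them.

This paper gives a simpler proof of their main theorem \cite[Thm.~1.1]{COZZ2}. No result of \cite{COZZ2} is used. The inputs are the standard operations on vanishing cycles, the localization theorem, and the definition and uniqueness of critical stable envelopes \cite{COZZ1}. We do not treat the further results of \cite{COZZ2}, such as the PBW theorem and the formula for quantum multiplication.

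\subsection{The two shifted Yangians}

As in \cite{COZZ2}, a torus $\sT_0$ scales the arrows of the quiver and preserves the potential, and every loop has nonzero weight. Stability is cyclic. The \textit{shift} of a framing is $\mu=\bd_\Out-\bd_\In$.

\begin{Theorem}\label{thm main}(Theorem \ref{thm action}, Definition \ref{def rtt}, Theorems \ref{thm gauss}, \ref{thm map})
Fix a symmetric quiver $Q$, a potential $\sW$ and a shift $\mu\in\bZ^{Q_0}$.
\begin{itemize}
\item For every framing of shift $\mu$ and every extension of $\sW$ to the framed quiver, Hecke correspondences give an action of the Drinfeld type shifted Yangian $\mathcal D\SH_\mu(Q,\sW)$ on equivariant critical cohomology.
\item If $\mu\leqslant0$, the $R$-matrices of critical stable envelopes generate an algebra $\sY_\mu(Q,\sW)$, the Reshetikhin type shifted Yangian, which acts on the same spaces localized with respect to $\sT_0$.
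\item If $\mu\leqslant0$, the first action is obtained from the second through a homomorphism
\[\mathcal D\SH_\mu(Q,\sW)\to\sY_\mu(Q,\sW).\]
\end{itemize}
\end{Theorem}

The proof in \cite{COZZ2} rests on two separate computations. The commutator of the raising and lowering operators is reduced to a class on the diagonal, which is evaluated at zero potential by iterated Segre classes and a comparison of two expansions \cite[Thm.~3.3]{COZZ2}. One entry of the $R$-matrix is then found by presenting the closure of an attracting set as a local complete intersection in a product of quiver varieties, and the other by a duality between opposite stable envelopes \cite[Lems.~3.18--3.20, Thm.~3.21]{COZZ2}. We replace all these steps by the following construction.

\subsection{One extra framing vector}

Add one in-coming framing vector at a vertex $j$, and let $\C^*$ scale it, with equivariant parameter $u$. The original quiver variety embeds into the enlarged one in two ways. The new vector can be zero, or it can span a trivial direct summand. For a class $\xi$ on the enlarged variety, let $\xi_0$ be its first restriction, and let $\partial\xi$ be its second restriction divided by the Euler class of the attracting directions.

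Write $\cE$ and $\cF$ for the raising and lowering operators. If $\xi_0$ does not depend on $u$, localization along the two projections of the Hecke correspondence gives
\begin{align}
\cF_j(u)\,\xi_0&=[\partial\xi]_{<0},\label{intro F}\\
\partial(\cE_{i,r}\,\xi)&=\cE_{i,r}\,\partial\xi\pm\delta_{ij}\,\gamma_i\,u^r h_i(u)\,\xi_0.\label{intro E}
\end{align}
Here $[\,\cdot\,]_{<0}$ keeps the negative powers of $u$, $h_i(u)$ is the Cartan current, and $\gamma_i$ is the product of the loop weights at $i$. The two terms of \eqref{intro E} come from two fixed components.

Substituting \eqref{intro E} into \eqref{intro F} gives the commutator. If $\xi$ is a stable envelope, then $\partial\xi$ has no polynomial part, and \eqref{intro F} gives the lower entry of the $R$-matrix. The projective bundle behind \eqref{intro F}, read in the opposite direction, gives the upper entry. The potential is carried along throughout.

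\subsection{Related works}

The theorem, the definitions of the two algebras and the sign conventions are due to \cite{COZZ2}. The description of Hecke correspondences as projectivizations, and their appearance in stable envelopes of Nakajima varieties, are found in work of Negu\c t \cite{Neg}. Hecke operators on critical cohomology were developed by Rap\v c\'ak, Soibelman, Yang and Zhao \cite{RSYZ} and by Varagnolo and Vasserot \cite{VV}. Proposition \ref{prop hall} is the usual construction of framed modules over a Hall algebra \cite{Soi,VV}, and Lemma \ref{lem exist} is the usual triangular construction of stable envelopes, compare \cite[\S3]{MO}, \cite[Prop.~3.23]{COZZ1}. We prove both for completeness.

Formula \eqref{intro E} is a framed analog of the compatibility between the Hall product and the direct sum coproduct, due to Davison \cite{Dav} and, in vertex form, to Jindal, Kaubrys and Latyntsev \cite{JKL}. Residue formulas for annihilation operators are used in \cite{Neg}, and for Quot schemes in \cite{JL}. Extra framings are used to extend cohomology classes in \cite{AO} and \cite[\S9]{COZZ1}. What we add is the observation that \eqref{intro F} and \eqref{intro E}, on a single auxiliary variety, suffice for both the commutator and the comparison with $R$-matrices.

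\section{Stable envelopes and \texorpdfstring{$R$}{R}-matrices}

In this section, we fix notation for critical cohomology and quiver varieties, and construct stable envelopes for a splitting of the framing.

\subsection{Critical cohomology}

Spaces are smooth quasi-projective complex varieties, or quotient stacks of these, with an action of a torus $\sT$. Maps are equivariant and functions are invariant. For a regular function $\sw$ on $X$ and a closed invariant subset $S$, let $H^\sT(X,\sw)_S$ be the equivariant cohomology of the vanishing cycle complex $\varphi_\sw\omega_X$ with supports in $S$. We omit $S$ when $S=X$. For $\sw=0$ we get the ordinary cohomology $H_\sT(X)$. We write $\eu$ for the equivariant Euler class.

We use the following standard facts, see \cite[\S7]{KS}, \cite[\S2]{Dav}, \cite[\S2]{COZZ1} and \cite{Mas}.
\begin{itemize}
\item[(C1)] A map $g\colon X'\to X$ has a pullback $g^*\colon H^\sT(X,\sw)_S\to H^\sT(X',\sw g)_{g^{-1}S}$, which is an isomorphism for a vector bundle. A representable $g$ has a pushforward $g_*$ on classes whose support is proper over $X$. These are functorial and satisfy base change in transverse Cartesian squares. For a closed embedding, $g^*g_*$ is multiplication by the Euler class of the normal bundle.
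\item[(C2)] The Thom--Sebastiani map gives a product $H^\sT(X,\sw)_S\otimes H^\sT(X,\sw')\to H^\sT(X,\sw+\sw')_S$, which commutes with pullback and satisfies the projection formula.
\item[(C3)] Rotating $\C$ by half a turn gives an isomorphism $H^\sT(X,\sw)_S\cong H^\sT(X,-\sw)_S$. It commutes with proper pushforward and is the identity for $\sw=0$.
\end{itemize}

Let $\sA=\C^*$, with standard character $\bu$ and $u=c_1(\bu)$. For a bundle $E$ with Chern roots $y$, put $c_u(E)=\prod_y(u-y)$, and extend this multiplicatively to virtual bundles. All fractions are expanded at $u=\infty$. Thus
\[\eu(\Hom(E,\bu))=c_u(E),\qquad \eu(\Hom(\bu,E))=(-1)^{\rk E}c_u(E).\]

Suppose that $\sT\times\sA$ acts on a variety $X$ and preserves $\sw$. Let $Z$ be a component of $X^\sA$, with normal bundle $N_Z=N_Z^+\oplus N_Z^-$ split by the sign of the weights. Then $H^{\sT\times\sA}(Z,\sw)=H^\sT(Z,\sw)[u]$, and the leading coefficient of $\eu(N_Z^\pm)$ is a nonzero integer. For $\eta\in H^{\sT\times\sA}(X,\sw)$, put
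\[\eta[Z]:=\frac{\eta|_Z}{\eu(N_Z)}\in H^\sT(Z,\sw)(\!(u^{-1})\!).\]

\begin{Lemma}\label{lem loc}
Restriction to $X^\sA$ is an isomorphism after inverting the monic polynomials in $H_\sT(\pt)[u]$. If $g\colon X'\to X$ is proper and $\eta\in H^{\sT\times\sA}(X',\sw g)$, then
\[(g_*\eta)[Z]=\sum_G g_*(\eta[G]),\]
where $G$ runs over the fixed components of $X'$ that map to $Z$.
\end{Lemma}

\begin{proof}
After this localization, the ordinary localization theorem \cite{AB} gives $1=\sum_Z\iota_{Z*}\eu(N_Z)^{-1}$, where $\iota_Z$ is the inclusion. By the projection formula, every critical class satisfies $\eta=\sum_Z\iota_{Z*}(\eta[Z])$. Together with (C1), this shows that $\sum_Z\iota_{Z*}$ is inverse to $\eta\mapsto(\eta[Z])_Z$. The second claim follows from functoriality of pushforward.
\end{proof}

\subsection{Framed quiver varieties}

Let $Q=(Q_0,Q_1)$ be a finite quiver. A nontrivial torus $\sT_0$ scales its arrows with weights $t_a$, written as characters in front of bundles and additively in cohomology. The \textit{potential} $\sW$ is a $\sT_0$-invariant combination of cycles of positive length. Let $\sg_i$ be the number of loops at $i$. We assume that
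\[\gamma_i:=\prod_{a\colon i\to i}t_a\neq0.\]

A \textit{framing} consists of a torus $\sT=\sT_0\times\sA^\fr$, two $Q_0$-graded $\sT$-modules $\sD_\In,\sD_\Out$ of dimensions $\bd_\In,\bd_\Out$, and a $\sT$-invariant potential $\sW^\fr$ restricting to $\sW$. The latter lives on the quiver with one more vertex $\infty$, joined to $i$ by $\bd_{\In,i}$ arrows $\infty\to i$ and $\bd_{\Out,i}$ arrows $i\to\infty$.

Let $\cM(\bv)$ be the variety of representations $V$ of dimension $\bv$, with maps $A\colon\sD_\In\to V$ and $B\colon V\to\sD_\Out$, such that the image of $A$ generates $V$. It is smooth, and irreducible if nonempty. It is projective over the affine quotient, through which $\sw=\tr\sW^\fr$ factors. The \textit{state space} is
\[\cH=\bigoplus_\bv\cH(\bv),\qquad\cH(\bv)=H^\sT(\cM(\bv),\sw).\]

With $\sV_i$ the tautological bundles, the arrows into and out of $i$ give maps $\sI_i\to\sV_i\to\sO_i$, where
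\[\sI_i=\sD_{\In,i}\oplus\bigoplus_{b\colon j\to i}t_b^{-1}\sV_j,\qquad\sO_i=\sD_{\Out,i}\oplus\bigoplus_{a\colon i\to j}t_a\sV_j.\]
The first map is onto by stability. We define
\[\sK_i=\ker(\sI_i\to\sV_i),\qquad h_i(u)=c_u(\sO_i-\sI_i)=\sum_{s\in\bZ}h_{i,s}u^{-s-1},\qquad s_i(\bv)=\rk\sO_i+\bv_i.\]
The tangent bundle is the space of representations minus the gauge Lie algebra, so in $K$-theory
\begin{equation}\label{tangent}
T\cM(\bv)=\sum_i\big(\Hom(\sI_i-\sV_i,\sV_i)+\Hom(\sV_i,\sD_{\Out,i})\big).
\end{equation}

\subsection{Stable envelopes}\label{sec stab}

Take a second framing $(\sD',\sW')$, with quiver varieties $\cM'(\ba)$. Let $X$ be the quiver variety of dimension $\bv$ with framing $\bu\sD'\oplus\sD$ and potential $\sW'+\sW^\fr-\sW$. We again write $\sw$ for the trace of this potential. The components of $X^\sA$ are
\[Z_\ba=\cM'(\ba)\times\cM(\bv-\ba).\]
On $Z_\ba$, the tautological bundles are $\bu\sV'_i\oplus\sV_i$, and $\sw$ is the sum of the potentials of the two factors.

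Let $\Attr_\pm(Z)$ be the set of points that converge to $Z$ as $t^{\pm1}\to0$ in $\sA$. It is an affine bundle over $Z$, and its normal bundle along $Z$ is $N_Z^\mp$. For a fixed sign, let $\preceq$ be generated by the relations $Z'\preceq Z$ whenever $Z'$ meets the closure of $\Attr_\pm(Z)$. The \textit{full attracting set} of $Z$ is the closed set $\bigcup_{Z'\preceq Z}\Attr_\pm(Z')$.

On $\Attr_+(Z_\ba)$, the subrepresentation generated by $\sD'_\In$ has dimension $\ba$. On $\Attr_-(Z_\ba)$, the one generated by $\sD_\In$ has dimension $\bv-\ba$. These dimensions can only drop in a limit. Hence
\begin{equation}\label{order}
Z_\bb\preceq Z_\ba\quad\text{implies}\quad\bb\leqslant\ba\ \text{ for the sign }+,\qquad\bb\geqslant\ba\ \text{ for the sign }-.
\end{equation}

\begin{Definition}[{\cite[Def.~3.4]{COZZ1}}]\label{def stab}
The \textit{stable envelope} $\Stab_\pm\colon H^{\sT\times\sA}(X^\sA,\sw)\to H^{\sT\times\sA}(X,\sw)$ is the $H_{\sT\times\sA}(\pt)$-linear map with the following properties. For $\alpha\in H^\sT(Z,\sw)$, the class $\Stab_\pm(\alpha)$ is supported on the full attracting set of $Z$, and
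\[U_\pm(\alpha)_{Z'}:=\frac{\Stab_\pm(\alpha)|_{Z'}}{\eu(N_{Z'}^\mp)}=\begin{cases}\alpha,&Z'=Z,\\O(u^{-1}),&Z'\neq Z.\end{cases}\]
\end{Definition}

These properties determine the class $\Stab_\pm(\alpha)$ uniquely \cite[\S3]{COZZ1}.

\begin{Lemma}\label{lem exist}
The maps $\Stab_\pm$ exist for any two framings.
\end{Lemma}

\begin{proof}
The two signs are treated alike, so take $+$. Let $\Gamma$ be an equivariant resolution of the closure in $X\times Z$ of the graph of $\lim\colon\Attr_+(Z)\to Z$, chosen to be an isomorphism over the graph. Let $a\colon\Gamma\to X$ and $b\colon\Gamma\to Z$ be the projections, and let $\pi\colon X\to X_0$ be the map to the affine quotient.

The points of $X_0$ that have a limit form a closed subvariety, on which $\lim$ is a morphism, and $\pi b=\lim\pi a$. Since $Z$ is proper over $X_0$, the map $a$ is proper. Since $\sw$ is invariant, $\sw a=\sw b$. Thus $\lambda_Z=a_*b^*$ is defined, and its values are supported on the closure of $\Attr_+(Z)$. Near $Z$, the map $a$ is the embedding of $\Attr_+(Z)$, so $\lambda_Z(\alpha)|_Z=\eu(N_Z^-)\,\alpha$.

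Start with $\eta=\lambda_Z(\alpha)$, and go through the components $Z'\prec Z$ in decreasing order. At each one, divide the polynomial $\eta|_{Z'}$ by $\eu(N_{Z'}^-)$ with remainder, and subtract $\lambda_{Z'}$ of the quotient from $\eta$. This achieves the degree bound at $Z'$ and changes restrictions only at components $\preceq Z'$. The result is linear in $\alpha$ and has the required properties.
\end{proof}

Extend $U_\pm$ linearly in $u$. Then $U_\pm=1+O(u^{-1})$ is invertible. By Lemma \ref{lem loc}, the $R$-\textit{matrix} is defined and equals
\begin{equation}\label{R general}
\Stab_-^{-1}\Stab_+=U_-^{-1}\cdot\frac{\eu(N^-)}{\eu(N^+)}\cdot U_+.
\end{equation}
It is a Laurent series in $u^{-1}$ whose coefficients are endomorphisms of $H^\sT(X^\sA,\sw)$.

\section{Action of the Drinfeld type shifted Yangian}

In this section, we prove \eqref{intro F} and \eqref{intro E} and deduce the first part of Theorem \ref{thm main}. The quiver need not be symmetric until \S\ref{sec sym}.

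\subsection{Hecke operators}

Let $S_i$ be the representation of dimension $\delta_i$ on which all arrows vanish. The \textit{Hecke correspondence}
\[\cM(\bv+\delta_i)\xleftarrow{\ p\ }\fP_i\xrightarrow{\ q\ }\cM(\bv)\]
parametrizes surjections $V^+\to V$ that are the identity on the framing and have kernel isomorphic to $S_i$. The kernels form a line bundle $\cL$, and we put $x=c_1(\cL)$.

\begin{Lemma}\label{lem hecke}
The map $q$ is the projective bundle of quotient lines of $\sK_i$, with universal quotient $\cL$. The map $p$ is proper, $\sw p=\sw q$, and
\begin{equation}\label{rel tangent}
p^*T\cM(\bv+\delta_i)-T\fP_i=\Hom(\cL,p^*(\sO_i-\sV_i))+\mathcal O.
\end{equation}
\end{Lemma}

\begin{proof}
All arrows kill the kernel, so an extension $V^+$ of $V$ is the same as a factorization $\sI_i\to V_i^+\to V_i$, where $\sI_i$ is formed from $V$. The subrepresentation generated by the framing maps onto $V$ and contains the image of $\sI_i$. So $V^+$ is stable exactly when $\sI_i\to V_i^+$ is onto, that is, when $V_i^+$ is the quotient of $\sI_i$ by a hyperplane of $\sK_i$. This describes $q$.

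A point of $\fP_i$ is also a stable $V^+$ with a line in the kernel of $V_i^+\to\sO_i$, so $p$ is projective. The trace of a cycle is additive in extensions and vanishes on $S_i$, so $\sw p=\sw q$. Finally, fix the line. Then $\fP_i$ is obtained by setting the component $\Hom(\cL,\sO_i)$ of the linear space of representations to zero, and by reducing the gauge group to the stabilizer of the line. The quotient of the two Lie algebras is $\Hom(\cL,V_i^+/\cL)$. This gives \eqref{rel tangent}.
\end{proof}

We can therefore define the \textit{raising} and \textit{lowering operators}
\[\cE_i(u)=\sum_{r\geqslant0}\cE_{i,r}u^{-r-1}=p_*\frac1{u-x}\,q^*,\qquad\cF_i(u)=\sum_{r\geqslant0}\cF_{i,r}u^{-r-1}=q_*\frac1{u-x}\,p^*.\]
These are the convolutions with $[\fP_i]/(u-x)$ and with its transpose. From $p^*\sV_k=q^*\sV_k+\delta_{ik}\cL$ we get, on $\fP_i$,
\begin{equation}\label{ratios}
\frac{p^*h_j(u)}{q^*h_j(u)}=\frac{\prod_{a\colon j\to i}(u-t_a-x)}{\prod_{b\colon i\to j}(u+t_b-x)},\qquad
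\frac{p^*c_u(\sK_j)}{q^*c_u(\sK_j)}=\frac{\prod_{b\colon i\to j}(u+t_b-x)}{(u-x)^{\delta_{ij}}}.
\end{equation}

Let $\fM(\ba)$ be the stack of unframed representations of dimension $\ba$, with the function $\sw=\tr\sW$. The \textit{nilpotent critical CoHA} is $\bigoplus_\ba H^{\sT_0}(\fM(\ba),\sw)_{\fM(\ba)^\nil}$, with the product $\star$ of \cite{KS}, in which the first factor is the subrepresentation. Let $e_{i,r}$ be the pushforward of $x^r$ from the substack $[\{S_i\}/\C^*]\subset\fM(\delta_i)$. The \textit{spherical subalgebra} is the $H_{\sT_0}(\pt)$-algebra generated by these classes.

For a word $\omega=((i_1,r_1),\dots,(i_n,r_n))$ of degree $\ba=\sum_k\delta_{i_k}$, put
\[e_\omega=e_{i_1,r_1}\star\cdots\star e_{i_n,r_n},\qquad\cE_\omega=\cE_{i_1,r_1}\cdots\cE_{i_n,r_n},\qquad\cF_\omega=\cF_{i_n,r_n}\cdots\cF_{i_1,r_1}.\]

\begin{Proposition}\label{prop hall}
If words of degree $\ba$ satisfy $\sum c_\omega e_\omega=0$ with $c_\omega\in H_{\sT_0}(\pt)$, then $\sum c_\omega\cE_\omega=0$ and $\sum c_\omega\cF_\omega=0$.
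\end{Proposition}

\begin{proof}
Let $\pi\colon\mathfrak F_\omega\to\fM(\ba)$ be the smooth stack of representations with a composition series whose successive factors are $S_{i_1},\dots,S_{i_n}$. The map $\pi$ is proper and $\sw\pi=0$. By the definition of $\star$, we have $e_\omega=\pi_*(x_1^{r_1}\cdots x_n^{r_n})$, where $x_k$ is the first Chern class of the $k$-th factor. The same pushforward defines a class $\bar e_\omega$ for the function $-\sw$, and $\sum c_\omega\bar e_\omega=0$ by (C3).

Let $\fP$ parametrize all surjections $V^+\to V$ of stable representations of dimensions $\bv+\ba$ and $\bv$ that are the identity on the framing. Let $p$, $q$, $\rho$ record $V^+$, $V$ and the kernel. Then $p$ is projective and $\sw p=\sw q+\sw\rho$. Moreover, $\fP$ and $\rho\colon\fP\to\fM(\ba)$ are smooth, because $\rho$ is induced by projecting block triangular matrices to a diagonal block.

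The fiber product $\fP\times_{\fM(\ba)}\mathfrak F_\omega$ is the variety of chains of $n$ simple Hecke modifications. By Lemma \ref{lem hecke}, it is a transverse fiber product of $\fP_{i_1},\dots,\fP_{i_n}$ and a tower of projective bundles over $\cM(\bv)$. Finitely many such towers cover $\rho^{-1}(\fM(\ba)^\nil)$, so this locus is proper over $\cM(\bv)$. Base change and the projection formula now give
\[\cE_\omega\,\alpha=p_*(\rho^*e_\omega\cdot q^*\alpha),\qquad\cF_\omega\,\beta=q_*(\rho^*\bar e_\omega\cdot p^*\beta)\]
for $\alpha\in\cH(\bv)$ and $\beta\in\cH(\bv+\ba)$. These expressions are linear in $e_\omega$ and $\bar e_\omega$.
\end{proof}

\subsection{Adding a framing vector}\label{sec extra}

Fix $j\in Q_0$. Apply \S\ref{sec stab} with $\sD'_\In=\C$ placed at $j$, $\sD'_\Out=0$ and $\sW'=\sW$. Denote the resulting varieties by $\hM(\bv)$, the extra vector by $A'$, and their Hecke correspondences and tautological bundles by hats. The first two fixed components of $\hM(\bv)$ are
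\[Z_0=\cM(\bv),\qquad Z_1:=Z_{\delta_j}=\C^{\sg_j}\times\cM(\bv-\delta_j).\]
On $Z_0$ the vector $A'$ is zero. On $Z_1$ it spans a direct summand, on which the loops act by the coordinates of $\C^{\sg_j}$. By \eqref{tangent},
\begin{equation}\label{normal}
N^+_{Z_0}=0,\qquad N^-_{Z_0}=\Hom(\bu,\sV_j),\qquad N^+_{Z_1}=\Hom(\sK_j,\bu),\qquad N^-_{Z_1}=\Hom(\bu,\sO_j).
\end{equation}
For $\xi\in H^{\sT\times\sA}(\hM(\bv),\sw)$, define
\[\xi_0:=\xi|_{Z_0}\in\cH(\bv)[u],\qquad\partial\xi:=\frac{\xi|_{0\times\cM(\bv-\delta_j)}}{c_u(\sK_j)}\in\cH(\bv-\delta_j)(\!(u^{-1})\!).\]

Restrict the Hecke correspondence $\widehat\fP_j\to\hM(\bv)$ to $Z_0$. We obtain proper maps
\begin{equation}\label{the bundle}
\hM(\bv+\delta_j)\xleftarrow{\ \hat p\ }\bP\xrightarrow{\ \hat q\ }\cM(\bv),
\end{equation}
where $\bP$ is the locus $A'\in\cL$. By Lemma \ref{lem hecke}, $\bP$ is the bundle of quotient lines of $\sK_j\oplus\bu$. Its fixed locus has two parts:
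\begin{itemize}
\item the hyperplane $A'=0$, which is $\fP_j$. Its normal bundle is $\Hom(\bu,\cL)$, and it maps to $Z_0$ by $p$;
\item the section $\cL=\bu$, where $V^+=V\oplus S_j$. Its normal bundle is $\Hom(\sK_j,\bu)$, and it maps isomorphically to $0\times\cM(\bv)\subset Z_1$.
\end{itemize}

\begin{Lemma}\label{lem residue}
If $\xi_0=\alpha$ is independent of $u$, then $\cF_j(u)\,\alpha=[\partial\xi]_{<0}$. The class $\xi=\Stab_-(\alpha)$, with $\alpha$ placed on $Z_0$, satisfies $\xi_0=\alpha$ and $\partial\xi=\cF_j(u)\,\alpha$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem loc} to $\hat q$ in \eqref{the bundle}:
\[\hat q_*\hat p^*\xi=q_*\frac{p^*\alpha}{x-u}+\partial\xi=-\cF_j(u)\,\alpha+\partial\xi.\]
The left side is a polynomial in $u$, which proves the first claim. For $\xi=\Stab_-(\alpha)$, Definition \ref{def stab} and \eqref{normal} give $\xi_0=\alpha$ and $\partial\xi=O(u^{-1})$.
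\end{proof}

\begin{Lemma}\label{lem leibniz}
For $\xi\in H^{\sT\times\sA}(\hM(\bv),\sw)$, we have $(\widehat\cE_{i,r}\xi)_0=\cE_{i,r}\xi_0$ and
\[\partial(\widehat\cE_{i,r}\xi)=\cE_{i,r}\,\partial\xi+\delta_{ij}(-1)^{s_i(\bv)}\gamma_i\,u^r\,h_i(u)\,\xi_0.\]
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem loc} to $\hat p\colon\widehat\fP_i\to\hM(\bv+\delta_i)$. By \eqref{rel tangent},
\[(\widehat\cE_{i,r}\xi)|_Z=\sum_G\hat p_*\big(\eu(\nu_G)\,(x^r\hat q^*\xi)|_G\big),\]
where $G$ runs over the fixed components above $Z$, and $\nu_G$ is the part of $\Hom(\cL,\hat p^*(\widehat\sO_i-\widehat\sV_i))|_G$ of nonzero $\sA$-weight. A fixed point of $\widehat\fP_i$ is a fixed $V^+$ with a line $\cL\subset V_i^+$ of weight $0$ or $1$.

Above $Z_0$, the only component is $\fP_i$, and $\nu_G=0$. This gives the first formula. Above $Z_1$, there are two cases.

\textbf{Weight $0$.} Here $G=\C^{\sg_j}\times\fP_i$, the maps $\hat p,\hat q$ are $\mathrm{id}\times p$, $\mathrm{id}\times q$, and
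\[\eu(\nu_G)=\frac{\prod_{a\colon i\to j}(u+t_a-x)}{(u-x)^{\delta_{ij}}}=\frac{p^*c_u(\sK_j)}{q^*c_u(\sK_j)}\]
by \eqref{ratios}. Restricting to the origin of $\C^{\sg_j}$ and dividing by $c_u(\sK_j)$, we get $\cE_{i,r}\,\partial\xi$.

\textbf{Weight $1$.} Here $i=j$, the line $\cL=\bu$ is spanned by $A'$, and the loops vanish on it. So $G=\cM(\bv)$, which $\hat q$ identifies with $Z_0\subset\hM(\bv)$, and $\hat p$ is the embedding $0\times\cM(\bv)\subset Z_1$. We have $x=u$ and $\nu_G=\Hom(\bu,\sO_i-\sV_i)$. Restricting back to $0\times\cM(\bv)$ contributes the factor $\gamma_i$. Since $\sV_i+\sK_i=\sI_i$, this term is
\[\gamma_i\,u^r\,(-1)^{s_i(\bv)}\frac{c_u(\sO_i-\sV_i)}{c_u(\sK_i)}\,\xi_0=(-1)^{s_i(\bv)}\gamma_i\,u^r\,h_i(u)\,\xi_0.\qedhere\]
\end{proof}

\begin{Proposition}\label{prop comm}
On $\cH(\bv)$, we have $\cF_{j,s}\cE_{i,r}-\cE_{i,r}\cF_{j,s}=\delta_{ij}(-1)^{s_i(\bv)}\gamma_i\,h_{i,r+s}$.
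\end{Proposition}

\begin{proof}
For $\alpha\in\cH(\bv)$, take $\xi=\Stab_-(\alpha)$. Then $(\widehat\cE_{i,r}\xi)_0=\cE_{i,r}\alpha$ is independent of $u$. By Lemma \ref{lem residue}, the coefficients of $u^{-s-1}$ in $\partial(\widehat\cE_{i,r}\xi)$ and in $\partial\xi$ are $\cF_{j,s}\cE_{i,r}\alpha$ and $\cF_{j,s}\alpha$. Now take this coefficient in Lemma \ref{lem leibniz}.
\end{proof}

\subsection{Symmetric quivers}\label{sec sym}

From now on, $Q$ has equally many arrows $i\to j$ and $j\to i$. It remains to insert the signs of \cite[\S3.2]{COZZ2}. Define parities by $|\bv|=\sum_i(1+\sg_i)\bv_i$ modulo $2$ and $|i|=|\delta_i|$. Group the arrows into opposite pairs, leaving one loop unpaired at each even vertex, and let $\mathcal A$ contain one arrow from each pair. Choose a total order on the odd vertices, and put
\[(\ba|\bb)=\sum_{(i\to j)\in\mathcal A}\ba_i\bb_j+\sum_{\substack{k<l\\k,\,l\text{ odd}}}\ba_k\bb_l.\]
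Checking on $\bv=\delta_j$ gives $(\delta_i|\bv)+(\bv|\delta_i)+|i||\bv|\equiv\bv_i+\sum_{a\colon i\to j}\bv_j$ modulo $2$. Equivalently,
\begin{equation}\label{parity}
\bd_{\Out,i}+(\delta_i|\bv)+(\bv|\delta_i)+|i||\bv|\equiv s_i(\bv)\pmod2.
\end{equation}

Let $\SH$ be the spherical subalgebra with the twisted product $(-1)^{(\ba|\bb)}\alpha\star\beta$, for $\alpha,\beta$ of degrees $\ba,\bb$. Let $\SH^{\mathrm{op}}$ be its opposite superalgebra, whose generators we denote by $f_{i,r}$.

\begin{Definition}[{\cite[Def.~3.6]{COZZ2}}]
The \textit{Drinfeld type shifted Yangian} $\mathcal D\SH_\mu(Q,\sW)$ is the $H_{\sT_0}(\pt)$-algebra generated by $\SH$, $\SH^{\mathrm{op}}$ and the commuting coefficients of series $h_i(z)=\sum_sh_{i,s}z^{-s-1}=z^{\mu_i}+O(z^{\mu_i-1})$, subject to
\begin{gather}
e_{i,r}f_{j,s}-(-1)^{|i||j|}f_{j,s}e_{i,r}=(-1)^{(\delta_i|\delta_i)}\delta_{ij}\,\gamma_i\,h_{i,r+s},\label{ef}\\
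h_i(z)\,e_{j,r}=(\zeta_{ij}(z)\,e_{j,r})\,h_i(z),\qquad h_i(z)\,f_{j,r}=(\zeta_{ij}(z)^{-1}f_{j,r})\,h_i(z).\label{he}
\end{gather}
Here $\zeta_{ij}(z)=\prod_{a\colon i\to j}(z-t_a-\sigma)\big/\prod_{b\colon j\to i}(z+t_b-\sigma)$, and $\sigma$ raises the index $r$ by one.
\end{Definition}

\begin{Theorem}\label{thm action}
For any framing of shift $\mu\in\bZ^{Q_0}$, the following operators on $\cH(\bv)$ define an action of $\mathcal D\SH_\mu(Q,\sW)$ on $\cH$:
\[e_{i,r}=(-1)^{(\delta_i|\bv+\delta_i)}\cE_{i,r},\qquad f_{i,r}=(-1)^{1+\bd_{\Out,i}+|i||\bv|+(\bv-\delta_i|\delta_i)}\cF_{i,r},\qquad h_i(z)=c_z(\sO_i-\sI_i).\]
\end{Theorem}

\begin{proof}
By symmetry, $\rk(\sO_i-\sI_i)=\mu_i$, so $h_i(z)$ has the required leading term. The relations \eqref{he} follow from \eqref{ratios} and the projection formula.

For a word $\omega$ of degree $\ba$, put $m=\sum_{k<l}(\delta_{i_k}|\delta_{i_l})$ and $m'=\sum_{k<l}(\delta_{i_l}|\delta_{i_k})$. In this paragraph we ignore signs that depend only on $\ba$ and $\bv$, since they do not affect homogeneous relations. These include the Koszul sign $(-1)^{\sum_{k<l}|i_k||i_l|}$, and also $(-1)^{m+m'}$, because $m+m'=(\ba|\ba)-\sum_k(\delta_{i_k}|\delta_{i_k})$. The products $e_{i_1,r_1}\cdots e_{i_n,r_n}$ in $\SH$ and $f_{i_n,r_n}\cdots f_{i_1,r_1}$ in $\SH^{\mathrm{op}}$ both equal $(-1)^me_\omega$. The corresponding products of operators are $(-1)^m\cE_\omega$ and $(-1)^{m'}\cF_\omega$. By Proposition \ref{prop hall}, both algebras act.

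On $\cH(\bv)$, we have $e_{i,r}f_{j,s}=(-1)^\kappa\cE_{i,r}\cF_{j,s}$ and $f_{j,s}e_{i,r}=(-1)^{\kappa+|i||j|}\cF_{j,s}\cE_{i,r}$, where
\[\kappa=(\delta_i|\bv+\delta_i-\delta_j)+1+\bd_{\Out,j}+|j||\bv|+(\bv-\delta_j|\delta_j).\]
For $i=j$, \eqref{parity} gives $\kappa\equiv1+s_i(\bv)+(\delta_i|\delta_i)$. So \eqref{ef} is Proposition \ref{prop comm}.
\end{proof}

\section{Comparison with the Reshetikhin type shifted Yangian}

In this section, we compute the first block of the $R$-matrix from the projective bundle \eqref{the bundle} and finish the proof of Theorem \ref{thm main}. Throughout, $\mu\leqslant0$. The subscript ``loc'' denotes extension of scalars from $H_{\sT_0}(\pt)$ to its fraction field $\Bbbk$.

\subsection{Definitions}

An \textit{auxiliary datum} $\mathfrak c$ is a framing $(\sD',\sW')$ for the torus $\sT_0$ with $\bd'_\In=\bd'_\Out=\bd'$. Let $\cH_{\mathfrak c}$ be its state space. By the Thom--Sebastiani isomorphism, the coefficients of \eqref{R general} act on $\cH_{\mathfrak c,\loc}\otimes_\Bbbk\cH_\loc$. We put
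\[R^{\mathrm{sup}}(u)=\epsilon_-\Stab_-^{-1}\Stab_+\epsilon_+,\]
where on $\cM'(\ba)\times\cM(\bb)$
\[\epsilon_+=(-1)^{\bb\cdot\bd'+(\ba|\bb)},\qquad\epsilon_-=(-1)^{\ba\cdot\bd_\Out+(\bb|\ba)+|\ba||\bb|}.\]
These signs are the normalizers and the parity operator of \cite[\S3.3]{COZZ2}, written out.

\begin{Definition}[{\cite[Def.~4.6]{COZZ2}}]\label{def rtt}
For a set $\mathcal C$ of auxiliary data, let
\[\sY_\mu(Q,\sW,\mathcal C)\subset\prod_\cH\End(\cH_\loc)\]
be the unital $\Bbbk$-subalgebra generated by the coefficients of negative powers of $u$ in the matrix elements $\langle\psi|R^{\mathrm{sup}}(u)|\phi\rangle$. The product runs over all state spaces of shift $\mu$, and $\phi,\psi$ run over homogeneous vectors and covectors of $\cH_{\mathfrak c,\loc}$ with $\mathfrak c\in\mathcal C$. Taking all auxiliary data gives the \textit{Reshetikhin type shifted Yangian} $\sY_\mu(Q,\sW)$.
\end{Definition}

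Up to constant signs, these generators are the residues of supertraces used in \cite{COZZ2}. They exist by Lemma \ref{lem exist}, and the algebra acts on each $\cH_\loc$ by construction. This is the second part of Theorem \ref{thm main}.

A set $\mathcal C$ is \textit{admissible} if, for every $i$, it contains a datum $\mathfrak c_i$ with $\bd'=\delta_i$, where $\sD'_\In$ has weight $0$ and $\sD'_\Out$ has a weight $\tau_i\neq0$. Such data exist, since we may take $\sW'=\sW$.

For $\mathfrak c_i$, the variety $\cM'(\mathbf0)$ is a point, with class $|\mathbf0\rangle$. Next, $\cM'(\delta_i)=\C^{\sg_i}\times\C$, with coordinates the loops and $B'A'$. As $B'A'$ has weight $\tau_i\neq0$, invariance gives
\begin{equation}\label{no BA}
\text{$\sW'$ has no term of the form $(B'A')^k$.}
\end{equation}
So the potential vanishes on the line $0\times\C$. Let $|\delta_i\rangle$ be the pushforward of $1$ from this line.

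\subsection{The first block of the \texorpdfstring{$R$}{R}-matrix}

\begin{Theorem}\label{thm gauss}
For any datum $\mathfrak c_i$ as above and any state space of shift $\mu$, the block of $R^{\mathrm{sup}}(u)$ with rows and columns $|\mathbf0\rangle,|\delta_i\rangle$ is
\begin{equation}\label{gauss}
\begin{pmatrix}1&0\\(-1)^{|i|}\tau_i\gamma_i^{-1}f_i(u)&1\end{pmatrix}
\begin{pmatrix}g_i(u)&0\\0&g_i(u)h_i(u)\end{pmatrix}
\begin{pmatrix}1&(-1)^{(\delta_i|\delta_i)}e_i(u)\\0&1\end{pmatrix}.
\end{equation}
Here $e_i(u)=\sum_re_{i,r}u^{-r-1}$, $f_i(u)=\sum_rf_{i,r}u^{-r-1}$ and $h_i(u)$ are the operators of Theorem \ref{thm action}, and $g_i(u)=c_u(\sV_i)/c_{u+\tau_i}(\sV_i)$.
\end{Theorem}

\begin{proof}
Let $\tM$ be the variety of \S\ref{sec stab} for $\mathfrak c_i$, in dimension $\bv+\delta_i$, and take $j=i$ in \S\ref{sec extra}. Stability does not involve $B'$, so $\tM$ is the total space of the bundle
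\[\mathcal B=\Hom(\widehat\sV_i,\tau_i\bu)\]
over $\hM(\bv+\delta_i)$. Every term of $\sW'-\sW$ contains $B'$, so the zero section $z$ respects the potentials.

Each fixed component $\widetilde Z$ of $\tM$ is a vector bundle over a fixed component $Z$ of $\hM(\bv+\delta_i)$. The first two are
\[\widetilde Z_0=\cM(\bv+\delta_i),\qquad\widetilde Z_1=\C^{\sg_i}\times\C\times\cM(\bv).\]
The weights of $\mathcal B|_Z$ are $0$ and $1$. Hence the bundles $N^-$ agree on $Z$, while $N^+$ acquires the summand $\Hom(\sV_i,\tau_i\bu)$.

Let $\iota$ be the embedding of $0\times\C\times\cM(\bv)$ into $\widetilde Z_1$. Both $\iota^*\iota_*$ and $\iota_*\iota^*$ are multiplication by $\gamma_i$. So every localized class on $\widetilde Z_1$ has the form $|\delta_i\rangle\otimes\alpha$, and its restriction to $0\times0\times\cM(\bv)$ is $\gamma_i\alpha$.

\textbf{Step 1. The lower entry.} For $\alpha\in\cH(\bv+\delta_i)$, let $\xi=\Stab_-(\alpha)$ on $\hM(\bv+\delta_i)$. The class $z_*\xi$ is supported on the full attracting set of $\widetilde Z_0$ for the sign $-$. By Lemma \ref{lem loc}, for every component,
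\[\frac{(z_*\xi)|_{\widetilde Z}}{\eu(N^+_{\widetilde Z})}=z_*\frac{\xi|_Z}{\eu(N^+_Z)}.\]
This equals $\alpha$ on $\widetilde Z_0$ and is $O(u^{-1})$ elsewhere. By uniqueness, $z_*\xi=\Stab_-(|\mathbf0\rangle\otimes\alpha)$. On $\widetilde Z_1$, the right side restricts to $\tau_i\,\partial\xi$ on $0\times0\times\cM(\bv)$. By Lemma \ref{lem residue},
\[\langle\delta_i|U_-|\mathbf0\rangle=\tau_i\gamma_i^{-1}\cF_i(u).\]

\textbf{Step 2. The upper entry.} Let $\Gamma$ be the total space of $\hat p^*\mathcal B$ over the bundle $\bP$ of \eqref{the bundle}. It has a proper map $a\colon\Gamma\to\tM$ and a projection $b\colon\Gamma\to\cM(\bv)$. On $\Gamma$, the vector $A'$ lies in $\cL$, so it is killed by all arrows of $Q$. Together with \eqref{no BA}, this shows that $\tr(\sW'-\sW)$ vanishes on $\Gamma$, so $\sw a=\sw b$. For $\alpha\in\cH(\bv)$, put $\eta=a_*b^*\alpha$.

By the description of $\bP^\sA$, the fixed locus of $\Gamma$ has two parts. The first is $\fP_i$, with normal bundle $\Hom(\bu,\cL)\oplus p^*N^+_{\widetilde Z_0}$. The second is $0\times\C\times\cM(\bv)$, with normal bundle $N^+_{\widetilde Z_1}$. Lemma \ref{lem loc} gives
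\[\frac{\eta|_{\widetilde Z_0}}{\eu(N^-_{\widetilde Z_0})}=p_*\frac{q^*\alpha}{x-u}=-\cE_i(u)\,\alpha,\qquad\frac{\eta|_{\widetilde Z_1}}{\eu(N^-_{\widetilde Z_1})}=|\delta_i\rangle\otimes\alpha,\]
and $\eta$ vanishes on the other components. The second part has only positive normal weights, so it attracts a dense open subset of $\Gamma$. Hence $\eta$ is supported on the closure of $\Attr_+(\widetilde Z_1)$. By uniqueness, $\eta=\Stab_+(|\delta_i\rangle\otimes\alpha)$, and therefore
\[\langle\mathbf0|U_+|\delta_i\rangle=-\cE_i(u).\]

\textbf{Step 3. The diagonal and the signs.} By \eqref{order}, $U_+$ can only decrease the auxiliary dimension vector, and $U_-^{-1}$ can only increase it. So the first block of \eqref{R general} is the product of the first blocks of its three factors. Using \eqref{normal} for the middle factor, it equals
\[\begin{pmatrix}1&0\\-\tau_i\gamma_i^{-1}\cF_i(u)&1\end{pmatrix}
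\begin{pmatrix}(-1)^{\bv_i+1}g_i(u)&0\\0&(-1)^{s_i(\bv)+\bv_i}g_i(u)h_i(u)\end{pmatrix}
\begin{pmatrix}1&-\cE_i(u)\\0&1\end{pmatrix}.\]
On this block, by \eqref{parity},
\[\epsilon_-=\diag\big(1,(-1)^{s_i(\bv)+(\delta_i|\bv)}\big),\qquad\epsilon_+=\diag\big((-1)^{\bv_i+1},(-1)^{\bv_i+(\delta_i|\bv)}\big).\]
Moving $\epsilon_\pm$ to the middle cancels the signs on the diagonal. The upper entry becomes $(-1)^{(\delta_i|\bv)}\cE_i(u)$, and the lower entry becomes $(-1)^{1+s_i(\bv)+(\delta_i|\bv)}\tau_i\gamma_i^{-1}\cF_i(u)$. By \eqref{parity} again, $f_i(u)=(-1)^{1+|i|+s_i(\bv)+(\delta_i|\bv)}\cF_i(u)$ on $\cH(\bv+\delta_i)$. This proves \eqref{gauss}.
\end{proof}

\begin{Remark}
The factor $(-1)^{(\delta_i|\delta_i)}=(-1)^{\lfloor\sg_i/2\rfloor}$ in \eqref{gauss} does not appear in \cite[Thm.~3.21]{COZZ2}. It is a constant, so it has no effect on Theorem \ref{thm main}.
\end{Remark}

\subsection{The homomorphism}

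\begin{Theorem}\label{thm map}
Let $\mathcal C$ be admissible. The actions of Theorem \ref{thm action} on all state spaces of shift $\mu$ define a homomorphism
\[\mathcal D\SH_\mu(Q,\sW)\to\sY_\mu(Q,\sW,\mathcal C)\subseteq\sY_\mu(Q,\sW).\]
\end{Theorem}

\begin{proof}
Write $\sY=\sY_\mu(Q,\sW,\mathcal C)$, and let $R_{00},R_{01},R_{10},R_{11}$ be the entries of \eqref{gauss}. We have $g_i=1+O(u^{-1})$, $e_i,f_i=O(u^{-1})$, and $h_i=u^{\mu_i}(1+O(u^{-1}))$ with $\mu_i\leqslant0$. So the four entries are power series in $u^{-1}$, and their constant terms are scalars that do not depend on the state space. Hence they lie in $\sY[\![u^{-1}]\!]$, where $R_{00}$ is invertible. On all state spaces at once,
\[e_i(u)=(-1)^{(\delta_i|\delta_i)}R_{00}^{-1}R_{01},\qquad f_i(u)=(-1)^{|i|}\gamma_i\tau_i^{-1}R_{10}R_{00}^{-1},\qquad h_i(u)=R_{00}^{-1}\big(R_{11}-R_{10}R_{00}^{-1}R_{01}\big).\]
Thus every generator of $\mathcal D\SH_\mu(Q,\sW)$ acts by an element of $\sY$.
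\end{proof}

This completes the proof of Theorem \ref{thm main}.

\end{document}
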